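# Weak Order One of the Euler–Maruyama Scheme for SDEs with Discontinuous Drift and Degenerate Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For stochastic differential equations (SDEs) with smooth coefficients the Euler–Maruyama scheme has weak order one, and its bias has a first-order expansion. For multidimensional SDEs whose drift jumps across a hypersurface the known rates are in general smaller, and for degenerate noise they stay below $1/2$.

We prove that both classical statements hold for piecewise smooth drift, provided that the noise is not tangent to the hypersurface. No ellipticity is needed. The leading error constant is explicit and contains a local time. The proof uses a corrector for the Euler chain and, for strong convergence, the transformation of Leobacher, Szölgyenyi and Thonhauser.

## 1 Introduction

We study the $d$-dimensional SDE
$$dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0,\tag{1}$$
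and its Euler–Maruyama approximation with step $h=T/n$ and grid $t_k=kh$:
$$\hat X_0=x_0,\qquad \hat X_t=\hat X_{t_k}+\mu(\hat X_{t_k})(t-t_k)+\sigma(\hat X_{t_k})(W_t-W_{t_k}),\quad t\in[t_k,t_{k+1}].$$
For smooth $\mu,\sigma,f$, Talay and Tubaro [14] show that $\mathbb Ef(\hat X_T)-\mathbb Ef(X_T)=ch+o(h)$, however degenerate $\sigma$ may be. We ask what remains true if $\mu$ jumps across a hypersurface $\Theta$, as it does under a threshold control.

Leobacher, Szölgyenyi and Thonhauser [11] solve such equations under the condition that the noise is not parallel to $\Theta$. They remove the jump by a change of variables, found from an ordinary differential equation in the direction transversal to $\Theta$. Leobacher and Szölgyenyi extend this to general hypersurfaces [9] and prove strong order $1/4-\varepsilon$ for the Euler scheme [10]. Müller-Gronbach and Yaroslavtseva [13] obtain strong order $1/2$ for $d=1$. Müller-Gronbach, Rauhögger and Yaroslavtseva [12] obtain $1/2-\varepsilon$ in every dimension. To our knowledge this is also the best available weak rate for degenerate noise.

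More is known in the elliptic case. Kohatsu-Higa, Lejay and Yasuda [6] derive weak rates by regularizing the drift. Konakov and Menozzi [8] give dimension-dependent rates for the densities when the drift is piecewise smooth. For additive noise, the strong estimates of Dareiotis, Gerencsér and Lê [2] give orders up to $3/4-\varepsilon$ for a jump. The closest result is that of Bencheikh and Jourdain [1], also for additive noise. They prove order $1/2$ in total variation for bounded measurable drift. They reach order one, up to a logarithm, if $\operatorname{div}\mu\in L^\rho$ with $\rho\ge d$, or if $d=1$ and $\mu$ has bounded variation. For $d\ge2$ this excludes a jump of the normal component of $\mu$. We know of no proof of order one for such drifts, even with additive noise.

The difficulty is visible in the system
$$dX^1_t=dW_t,\qquad dX^2_t=\operatorname{sgn}(X^1_t)\,dt.\tag{2}$$
The scheme spends about $h^{-1/2}$ steps within distance $\sqrt h$ of $\Theta$, and each of them causes an error of size $h$. Order one therefore requires a cancellation. Section 4 shows that the cancellation fails if the Gaussian increments are replaced by $\pm\sqrt h$, although this replacement is harmless for smooth coefficients.

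Our main results are Theorem 3.1, which gives weak order one without logarithmic loss, and Theorem 3.3, which identifies the leading term. They hold in every dimension, for curved $\Theta$ and for degenerate multiplicative noise. Along the way we obtain strong order exactly $1/2$ under the same assumptions.

The central step is to solve a Poisson equation for the Gaussian random walk, which resembles the transversal equation of [11] for Brownian motion. The solution differs from the continuous one by a bounded corrector, which turns the errors near $\Theta$ into a telescoping sum. Related one-dimensional analyses of the $\sqrt h$-layer appear in Jacod [5] for local times and in Gobet and Menozzi [4] for stopped diffusions. The regularity of the Kolmogorov equation is obtained from energy estimates for tangential derivatives, in the tradition of Kohn and Nirenberg [7].

Section 2 contains the assumptions, the two transformations and the basic estimates. The main results are proved in Section 3, and Section 4 gives examples. The regularity proof is in the appendix.

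## 2 Definitions and first results

Let $W$ be an $m$-dimensional Brownian motion. We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives. We put $\operatorname{sgn}y=1$ for $y\ge0$ and $\operatorname{sgn}y=-1$ for $y<0$.

**Assumption 2.1.**

1. $\sigma:\mathbb R^d\to\mathbb R^{d\times m}$ and $\phi:\mathbb R^d\to\mathbb R$ belong to $C_b^\infty$.
2. $\mu=\mu^+$ on $\{\phi\ge0\}$ and $\mu=\mu^-$ on $\{\phi<0\}$, where $\mu^\pm\in C_b^\infty$.
3. There is $\delta>0$ such that $\varsigma:=\|\sigma^\top\nabla\phi\|\ge\delta$ on $\{|\phi|\le\delta\}$.

The assumption is in force throughout Sections 2 and 3. We set
$$\Theta=\{\phi=0\},\qquad s=\operatorname{sgn}\phi,\qquad \mu=\mu^0+s\nu,\qquad a=\sigma\sigma^\top,\qquad \mathcal L=\mu\cdot\nabla+\tfrac12a:\nabla^2,$$
with $\mu^0,\nu\in C_b^\infty$. Equation (1) has a unique strong solution [9, 11]. By the occupation times formula it spends zero time in $\Theta$.

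**Remark 2.2.** Hyperplanes, compact smooth hypersurfaces and graphs of $C_b^\infty$ functions are all of this form. Item 3 is the non-parallelity condition of [11].

Multiply $\phi$ by a $C_b^\infty$ function that is bounded below by a positive constant and equals $1/\varsigma$ on $\{|\phi|\le\delta/2\}$. This does not change $\mu$. After decreasing $\delta$ we may thus assume
$$|\varsigma-1|\le C|\phi|\ \text{ on }\mathbb R^d,\qquad \varsigma\ge\tfrac12\ \text{ on }\{|\phi|\le\delta\}.\tag{3}$$

Constants $C,c>0$ never depend on $h$ or $x_0$, and we may assume that $h$ is small. Let $\mathbb E_k$ denote conditional expectation at time $t_k$. For $r\in[0,1]$ put
$$x_{k,r}=\hat X_{t_k+rh},\qquad y_{k,r}=\frac{\phi(x_{k,r})}{\sqrt h},\qquad x_k=x_{k,0},\qquad y_k=y_{k,0},\qquad \omega(y)=(1+|y|)^{-2}.$$
The variable $\xi_k=1+h^{-1/2}\sup_{t\in[t_k,t_{k+1}]}\|W_t-W_{t_k}\|$ is independent of the past, and its moments do not depend on $h$. We have $\|x_{k,r}-x_k\|\le C\sqrt h\,\xi_k$.

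Fix $C_0\ge1$ so large that, outside the event $A_k=\{|y_k|\le C_0\xi_k\}$, no segment from $x_k$ to $x_{k,r}$ meets $\Theta$. Markov's inequality gives
$$\mathbb E_k[\xi_k^q1_{A_k}]\le C_q\,\omega(y_k)^2\qquad(q\ge0).\tag{4}$$

Write $\sigma^\top\nabla\phi(x_k)=\varsigma(x_k)e$ with a unit vector $e$. Let $w=(W_{t_k+rh}-W_{t_k})/\sqrt h$ and $\beta=e\cdot w$. Conditionally on the past, $\beta\sim N(0,r)$. Taylor's formula and (3) yield
$$y_{k,r}=y_k+\beta+R,\qquad |R|\le C\sqrt h\,(1+|y_k|)(1+\|w\|)^2,\qquad |\beta+R|\le C(1+\|w\|).\tag{5}$$

**Lemma 2.3.** For every $i<n$ we have $\mathbb E_i\sum_{k=i}^{n-1}\omega(y_k)\le Ch^{-1/2}$.

*Proof.* Let $g''=\omega$ and $g(0)=g'(0)=0$. Then $|g'|\le1$ and
$$g(y+\zeta)-g(y)\ge g'(y)\zeta+c\,\omega(y)\min(\zeta^2,1).$$
Take $\zeta=y_{k+1}-y_k=\varsigma(x_k)\beta+O(\sqrt h\,\xi_k^2)$, so that $|\mathbb E_k\zeta|\le C\sqrt h$. If $|\phi(x_k)|\le\delta$, then $\mathbb E_k\min(\zeta^2,1)\ge c$ by (3). Otherwise $\omega(y_k)\le Ch$. In both cases
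$$c\,\omega(y_k)\le\mathbb E_kg(y_{k+1})-g(y_k)+C\sqrt h.$$
Now sum over $k$ and use $0\le g(y_k)\le\|\phi\|_\infty h^{-1/2}$. ∎

Let $p_r$ be the $N(0,r)$ density and $P_rF=p_r*F$. Let $\mathcal B$ be the class of right-continuous functions $F$ of bounded variation on $\mathbb R$ such that the measure $|dF|$ has finite moments of all orders. We write $[F]=F(\infty)-F(-\infty)$.

**Lemma 2.4.** For $F\in\mathcal B$ and $r\in(0,1]$,
$$|F(y_{k,r})-F(y_k)|\le C\xi_k^4\,\omega(y_k)^2,\qquad |\mathbb E_kF(y_{k,r})-P_rF(y_k)|\le C\sqrt{h/r}\;\omega(y_k)^2.$$

*Proof.* Put $y=y_k$. Every $z$ between $y$ and $y_{k,r}$ satisfies $1+|y|\le C\xi_k(1+|z|)$. This gives the first bound.

For the second, write
$$F(y+\beta+R)-F(y+\beta)=\int\big(1_{\{y+\beta+R\ge z\}}-1_{\{y+\beta\ge z\}}\big)\,dF(z).\tag{6}$$
Suppose that the two indicators differ and that $j-1\le\|w\|<j$ for an integer $j\geq 1$. By (5),
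$$|y-z|\le Cj\qquad\text{and}\qquad|y+\beta-z|\le C\sqrt h(1+|y|)j^2.$$
On this shell the density of $w$ is at most $Ce^{-(j-1)^2/4}$ times the $N(0,2rI_m)$ density. Hence the event has conditional probability at most $Cj^2e^{-(j-1)^2/4}\sqrt{h/r}\,(1+|y|)$. Summing over $j\ge|y-z|/C$ gives at most
$$C\sqrt{h/r}\,(1+|y|)(1+|y-z|)^{-5}\le C\sqrt{h/r}\,(1+|z|)^5\omega(y)^2.$$
Integration against $|dF|(z)$ finishes the proof. ∎

Under the normalization (3), the transversal equation behind the method of [11] reads $\frac12g''=\operatorname{sgn}$. Its solution is $g(y)=y|y|$. As in [9], we localize it and put
$$G(x)=x-\nu(x)\,\phi(x)|\phi(x)|\,\eta(\phi(x)/c_0),$$
where $\eta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$.

For small $c_0>0$ we have $\|\nabla G-I\|\le1/2$, so $G$ is bi-Lipschitz. Moreover, $\nabla G$ is bounded and Lipschitz. The function $\mathcal LG$ is piecewise $C_b^\infty$, and its jump $2\nu(1-\varsigma^2)$ vanishes on $\Theta$. Hence $\mathcal LG$ is Lipschitz as well.

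**Theorem 2.5.** For every $p\ge2$ we have $\big(\mathbb E\sup_{t\le T}\|X_t-\hat X_t\|^p\big)^{1/p}\le C_p\sqrt h$.

*Proof.* Itô's formula holds for $G(X)$ and $G(\hat X)$: apply the Itô–Tanaka formula to $\phi(X)$ and $\phi(\hat X)$, and use the product rule. We get $dG(X)=\mathcal LG(X)\,dt+(\nabla G\,\sigma)(X)\,dW$. The process $\hat X$ satisfies the same identity up to remainders. On $[t_k,t_{k+1}]$ the drift remainder is at most $C(\sqrt h\,\xi_k+1_{A_k})$, and the diffusion remainder is at most $C\sqrt h\,\xi_k$.

Let $N_i=\sum_{k=i}^{n-1}1_{A_k}$. By (4) and Lemma 2.3, $\mathbb E_iN_i\le Ch^{-1/2}$. For integers $p$ we have
$$N_i^p\le p\sum_{k\ge i}1_{A_k}(1+N_{k+1})^{p-1}.$$
Conditioning at $t_{k+1}$ and induction on $p$ give $\mathbb E_iN_i^p\le C_ph^{-p/2}$. Thus $hN_0$ is of order $\sqrt h$ in every $L^p$. The Burkholder–Davis–Gundy and Gronwall inequalities complete the proof. ∎

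For the weak error, $G$ is not accurate enough. By (5), the chain $y_k$ is close to a Gaussian random walk, whose generator is $P_1-I$. The function $g(y)=y|y|$ satisfies
$$(P_1-I)g=\operatorname{sgn}-\Psi,\qquad\text{where}\quad \Psi:=\operatorname{sgn}-\int_0^1P_r\operatorname{sgn}\,dr.$$
The next lemma removes the defect $\Psi$. It shows that $g-\chi$ solves the discrete transversal equation $(P_1-I)(g-\chi)=\operatorname{sgn}$.

**Lemma 2.6.** There is $\chi\in\mathcal B$ with $\chi-P_1\chi=\Psi$. It is odd and continuous on $\mathbb R\setminus\{0\}$, and $\chi(\pm\infty)=\pm\frac12$.

*Proof.* Let $\tau$ be the Fourier variable and $z=\tau^2/2$. The function
$$\hat K(\tau)=\frac1{e^z-1}-\frac{e^{-z}}z$$
extends to an even Schwartz function with $\hat K(0)=1/2$. So its inverse transform $K$ is even and Schwartz, with $\int K=1/2$. Put $\chi=\Psi+K*\operatorname{sgn}$. Since $d\Psi=2\delta_0-2\int_0^1p_r\,dr$, we have $\chi\in\mathcal B$, and the stated symmetry, continuity and limits follow.

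It remains to check that $(I-P_1)(K*\operatorname{sgn})=P_1\Psi$. Both sides are smooth and vanish at infinity. Their derivatives agree, because
$$(1-e^{-z})\hat K=e^{-z}\Big(1-\frac{1-e^{-z}}z\Big).\qquad∎$$

Finally, we need the regularity of the Kolmogorov equation. Fix $f\in C_b^\infty$, let $X^x$ be the solution started at $x$, and put
$$U(t,x)=\mathbb Ef(X^x_{T-t}),\qquad \kappa(t)=(T-t)^{-3/4}.$$

**Proposition 2.7.**

1. $\nabla U$ is bounded and Lipschitz in $x$, uniformly in $t$. For $t<t'\leq T$ we have $\|\nabla U(t,x)-\nabla U(t',x)\|\le C\int_t^{t'}\kappa$.
2. For $t<T$, the function $U$ is smooth on each side of $\Theta$ up to the boundary, and $\|\nabla^3U\|\le C\kappa(t)$ on each side. Moreover, $\partial_tU$ is continuous and $\partial_tU+\mathcal LU=0$ off $\Theta$.
3. With derivatives on $\Theta$ taken from the side $\{\phi\ge0\}$,
$$\mathbb Ef(\hat X_T)-\mathbb Ef(X_T)=\sum_k\mathbb E\int_{t_k}^{t_{k+1}}\Big[\big(\mu(x_k)-\mu(\hat X_t)\big)\cdot\nabla U+\tfrac12\big(a(x_k)-a(\hat X_t)\big):\nabla^2U\Big](t,\hat X_t)\,dt.$$

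The constants depend on $f$ only through the suprema of finitely many of its derivatives.

The proof is given in Appendix A.

## 3 Main results

**Theorem 3.1.** Let Assumption 2.1 hold and let $f\in C_b^\infty$. Then there is a constant $C$ such that, for all $n\in\mathbb N$ and $x_0\in\mathbb R^d$,
$$|\mathbb Ef(\hat X_T)-\mathbb Ef(X_T)|\le Ch.$$

*Proof.* Put $\psi=\nu\cdot\nabla U$. By Proposition 2.7, the error divided by $h$ equals
$$\sum_i\big[I(\mu_i^0,\partial_iU,1)+I(\nu_i,\partial_iU,s)\big]+\frac12\sum_{i,l}I(a_{il},\partial_i\partial_lU,1)+J,\tag{7}$$
where
$$I(b,g,\theta)=\sum_k\mathbb E\int_0^1\theta(x_k)\big(b(x_k)-b(x_{k,r})\big)\,g(t_k+rh,x_{k,r})\,dr,$$
$$J=\sum_k\mathbb E\int_0^1(\operatorname{sgn}y_k-\operatorname{sgn}y_{k,r})\,\psi(t_k+rh,x_{k,r})\,dr.$$
We have $\int_{t_k}^{t_{k+1}}\kappa\le Ch\kappa(t_k)$. By Lemma 2.3,
$$\sum_k\big(h\kappa(t_k)+\sqrt h\,\mathbb E\,\omega(y_k)\big)\le C.\tag{8}$$

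*Step 1: the terms $I$.* Here $b\in C_b^\infty$, the function $g$ is bounded, and $\|\nabla g\|\le C\kappa$ off $\Theta$. Suppressing the time argument, write
$$g(x_{k,r})=g(x_k)+\big(g(x_{k,r})-g(x_k)\big)1_{A_k^c}+\big(g(x_{k,r})-g(x_k)\big)1_{A_k}.\tag{9}$$
Take $\mathbb E_k$ and integrate in $r$. The first piece contributes $O(h)$, because $\mathbb E_k[b(x_{k,r})-b(x_k)]=O(h)$. The second contributes $O(h\kappa(t_k))$ by the mean value theorem. The third contributes $O(\sqrt h\,\omega(y_k)^2)$ by (4). Thus $|I|\le C$ by (8).

*Step 2: an identity for $J$.* Put $\psi_k=\psi(t_k,x_k)$ and $\psi_{k,r}=\psi(t_k,x_{k,r})$. For $F\in\mathcal B$ define
$$M(F,r)=\sum_k\mathbb E\Big[\psi_k\big(F(y_{k,r})-P_rF(y_k)\big)+\big(F(y_{k,r})-F(y_k)\big)(\psi_{k,r}-\psi_k)\Big].$$
Freezing the time argument of $\psi$ at $t_k$, we obtain
$$J=J_0+\sum_k\mathbb E[\psi_k\Psi(y_k)]-\int_0^1M(\operatorname{sgn},r)\,dr,$$
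where
$$J_0=\sum_k\mathbb E\int_0^1(\operatorname{sgn}y_k-\operatorname{sgn}y_{k,r})\big(\psi(t_k+rh,x_{k,r})-\psi_{k,r}\big)\,dr.$$
By Lemma 2.6,
$$\Psi(y_k)=\big(\chi(y_k)-\chi(y_{k+1})\big)+\big(\chi(y_{k+1})-P_1\chi(y_k)\big).$$
Summation by parts in the first bracket gives
$$J=J_0+J_1+J_2+J_3+M(\chi,1)-\int_0^1M(\operatorname{sgn},r)\,dr,\tag{10}$$
with
$$J_1=\mathbb E[\psi_0\chi(y_0)-\psi_n\chi(y_n)],$$
$$J_2=\sum_k\mathbb E[(\psi_{k+1}-\psi_{k,1})\chi(y_{k+1})],\qquad J_3=\sum_k\mathbb E[(\psi_{k,1}-\psi_k)\chi(y_k)].$$

*Step 3: bounds.* The function $\psi$ is bounded and Lipschitz in $x$. Hence $|J_1|\le C$, and Lemma 2.4 together with (8) gives
$$|M(F,r)|\le Cr^{-1/2}.\tag{11}$$
Item 1 of Proposition 2.7 yields $|J_0|+|J_2|\le C\int_0^T\kappa$. For $J_3$ write
$$\psi_{k,1}-\psi_k=\nabla\psi(t_k,x_k)\cdot(x_{k+1}-x_k)+\rho_k.\tag{12}$$
The linear term has conditional mean $O(h)$. Outside $A_k$ we have $|\rho_k|\le Ch\kappa(t_k)\xi_k^2$, and on $A_k$ we have $|\rho_k|\le C\sqrt h\,\xi_k$. So $|J_3|\le C$ by (4) and (8). All terms in (7) are therefore bounded. ∎

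To find the leading term we pass to the limit in each of these sums. Let $\ell$ be the local time of $\phi(X)$ at $0$, normalized by $d|\phi(X)|=s(X)\,d\phi(X)+d\ell$. Two kinds of summands occur. In both definitions $t_h$ denotes a grid point.

- A family $B_h(t,x)$ is a *bulk term with limit $B$* if $|B_h|\le C\kappa(t)$ and $B_h(t_h,x_h)\to B(t,x)$ whenever $t_h\to t<T$ and $x_h\to x\notin\Theta$.
- A family $\Gamma_h(t,x)$ is a *layer term with limit $\Gamma$* if $|\Gamma_h|\le C\omega(\phi(x)/\sqrt h)^2$ and $\Gamma_h(t_h,x_h)\to\Gamma(t,x,y)$ whenever $t_h\to t<T$, $x_h\to x\in\Theta$ and $\phi(x_h)/\sqrt h\to y\ne0$.

**Lemma 3.2.** For such families, as $h\to0$,
$$h\sum_k\mathbb EB_h(t_k,x_k)\to\mathbb E\int_0^TB(t,X_t)\,dt,\qquad \sqrt h\sum_k\mathbb E\,\Gamma_h(t_k,x_k)\to\mathbb E\int_0^T\!\!\int_{\mathbb R}\Gamma(t,X_t,y)\,dy\,d\ell_t.$$

*Proof.* The first claim follows from Theorem 2.5 and dominated convergence.

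For the second, take $\gamma\in C_b^\infty([0,T]\times\mathbb R^d)$ and $\varrho_0\in C_c^\infty(\mathbb R)$. With $z=\tau^2/2$ as before, define a Schwartz function $\varrho$ by $\hat\varrho=\hat\varrho_0\,z/(1-e^{-z})$. Then $\int_0^1P_r\varrho\,dr=\varrho_0$, and $\bar\varrho:=\int\varrho=\int\varrho_0$.

Let $g=\varrho*|\cdot|$ and $g_h(v)=\sqrt h\,g(v/\sqrt h)$. Then $g''=2\varrho$, and $g_h\to\bar\varrho\,|\cdot|$ uniformly. Moreover, $g_h'\to\bar\varrho\operatorname{sgn}$ boundedly, and locally uniformly away from $0$.

Apply Itô's formula to $\gamma(t,\hat X_t)\,g_h(\phi(\hat X_t))$ and take expectations. By Theorem 2.5, every term without $g_h''$ converges to $\bar\varrho$ times the corresponding term in Tanaka's formula for $\gamma(t,X_t)|\phi(X_t)|$. Hence
$$\sqrt h\sum_k\mathbb E\int_0^1\gamma(t_k+rh,x_{k,r})\,\|\sigma(x_k)^\top\nabla\phi(x_{k,r})\|^2\,\varrho(y_{k,r})\,dr\to\bar\varrho\;\mathbb E\int_0^T\gamma(t,X_t)\,d\ell_t.$$
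By (3), the factor in front of $\varrho$ is $\gamma(t_k,x_k)+O(\sqrt h(\xi_k+|y_k|))$. Also $|\varrho(y_{k,r})|\le C\xi_k^4\omega(y_k)^2$. Lemmas 2.3 and 2.4 therefore show that the left side equals
$$\sqrt h\sum_k\mathbb E[\gamma(t_k,x_k)\varrho_0(y_k)]+O(\sqrt h).$$

Consider the measures $\sqrt h\sum_k\mathbb E[\omega(y_k)^2\delta_{(t_k,x_k,y_k)}]$. By Lemma 2.3 they are bounded, and tight in the variable $y$. By what we have just shown, they converge weakly to
$$\mathbb E\int_0^T\delta_{(t,X_t)}\,d\ell_t\otimes\omega(y)^2dy.$$
This measure is carried by $\{t<T,\ x\in\Theta,\ y\ne0\}$. The extended continuous mapping theorem, applied to the bounded functions $\Gamma_h/\omega^2$, gives the claim. ∎

With $\psi=\nu\cdot\nabla U$ and all derivatives taken off $\Theta$, define
$$\mathcal R=s\,(\partial_t+\mathcal L)\psi-\sum_i\big(\partial_iU\,\mathcal L\mu_i+\nabla\mu_i^\top a\,\nabla\partial_iU\big)-\frac12\sum_{i,l}\big(\partial_i\partial_lU\,\mathcal La_{il}+\nabla a_{il}^\top a\,\nabla\partial_i\partial_lU\big).$$
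On $\Theta$, with $\phi$ normalized by (3), put
$$\lambda=\sum_{i,l}\partial_i\phi\,\partial_l\phi\;\nabla a_{il}^\top a\,\nabla\phi.$$

**Theorem 3.3.** Let Assumption 2.1 hold, let $f\in C_b^\infty$, and let $x_0\notin\Theta$. Then $\mathbb Ef(\hat X_T)-\mathbb Ef(X_T)=c_fh+o(h)$, where
$$c_f=\frac12\mathbb E\big[(s\psi)(0,x_0)-(s\psi)(T,X_T)\big]+\frac12\mathbb E\int_0^T\mathcal R(t,X_t)\,dt+\mathbb E\int_0^T(\psi\lambda)(t,X_t)\,d\ell_t.$$

*Proof.* We apply Lemma 3.2 to the conditional expectations of the summands in (7) and (10). The bounds required of bulk and layer terms were established in the proof of Theorem 3.1, so only the limits have to be found.

In a layer limit at $x\in\Theta$ we have $w\sim N(0,rI_m)$, the vector $e=\sigma^\top\nabla\phi(x)$ has length one, and $\beta=e\cdot w$. We will use
$$\int_{\mathbb R}\big(F(y+\beta)-F(y)\big)\,dy=\beta[F],\qquad \mathbb E[\beta w]=re.\tag{13}$$

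*Step 1: the terms $I$.* The first two pieces of (9) give $h$ times a bulk term with limit $-\frac12\theta\,(g\,\mathcal Lb+\nabla b^\top a\nabla g)$. The third gives $\sqrt h$ times a layer term, whose limit is zero if $g$ is continuous.

If $\theta=1$ and $g$ jumps by $2g_1$, that limit is
$$-g_1\int_0^1\mathbb E\big[\nabla b^\top\sigma w\,\big(\operatorname{sgn}(y+\beta)-\operatorname{sgn}y\big)\big]\,dr.$$
By (13), its integral over $y$ is $-g_1\nabla b^\top a\nabla\phi$.

Since $\nabla U$ is continuous, the jump of $\nabla^2U$ is a multiple of $\nabla\phi\nabla\phi^\top$. Since $\mathcal LU=-\partial_tU$ is continuous, this jump equals $-4\psi\,\nabla\phi\nabla\phi^\top$. So the terms $I$ in (7) produce the two sums in $\mathcal R$ and the local time integral in $c_f$.

*Step 2: the terms $J_0,\dots,J_3$.* We first check that $X_T\notin\Theta$ almost surely. Up to an error $O(\varepsilon)$ in $L^2$, the variable $\phi(X_T)$ equals
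$$\phi(X_{T-\varepsilon})+(\nabla\phi^\top\sigma)(X_{T-\varepsilon})(W_T-W_{T-\varepsilon}).$$
By (3), this lies in $[-\varepsilon^{3/4},\varepsilon^{3/4}]$ with probability $O(\varepsilon^{1/4})$. Letting $\varepsilon\to0$ proves the claim. Since $\chi(\pm\infty)=\pm\frac12$, it follows that $J_1$ converges to the first term of $c_f$.

The summands of $J_0$ and $J_2$ are $h$ times bulk terms, with limits $0$ and $\frac12s\,\partial_t\psi$. In $J_3$, the linear term of (12) and $\rho_k1_{A_k^c}$ together give $h$ times a bulk term with limit $\frac12s\,\mathcal L\psi$.

It remains to treat $\rho_k1_{A_k}$. Since $\psi$ is continuous, its one-sided gradients at $x\in\Theta$ have the form $q\pm q_1\nabla\phi$ with $q\in\mathbb R^d$ and $q_1\in\mathbb R$. Therefore, in a layer limit,
$$h^{-1/2}(\psi_{k,r}-\psi_k)\to q^\top\sigma w+q_1\big(|y+\beta|-|y|\big).\tag{14}$$
So $\rho_k1_{A_k}$ gives $\sqrt h$ times a layer term with limit $q_1\chi(y)\big(\mathbb E|y+\beta|-|y|\big)$. This function is odd in $y$ and contributes nothing.

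*Step 3: the terms $M$ cancel.* Let $F=\operatorname{sgn}$ or $F=\chi$, and fix $r\in(0,1]$. Both parts of the summand of $M(F,r)$ are $\sqrt h$ times layer terms.

By (14), the second part has the limit
$$\mathbb E\Big[\big(F(y+\beta)-F(y)\big)\big(q^\top\sigma w+q_1(|y+\beta|-|y|)\big)\Big].$$
The term with $q_1$ is odd in $y$. By (13), the integral over $y$ is $r[F]\,q^\top a\nabla\phi$.

For the first part, write $\varsigma-1=\varsigma_1\phi$ near $\Theta$ with $\varsigma_1$ smooth, and put $H=\sigma^\top(\nabla^2\phi)\sigma$. The remainder in (5) satisfies
$$h^{-1/2}R\to Q(y,w):=r\,(\mu^0+\nu\operatorname{sgn}y)\cdot\nabla\phi+\tfrac12w^\top Hw+\varsigma_1y\beta,$$
locally uniformly in $w$.

Take expectations in (6), condition on the component of $w$ orthogonal to $e$, and substitute $\beta=z-y_k+\sqrt h\,v$. For almost every $v$, the difference of indicators tends to $1_{\{v+Q\ge0\}}-1_{\{v\ge0\}}$, with $Q$ evaluated at $\beta=z-y$. The integral of this function over $v$ is $Q$. The shell estimates in the proof of Lemma 2.4 justify the passage to the limit, and we get
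$$h^{-1/2}\big(\mathbb E_kF(y_{k,r})-P_rF(y_k)\big)\to\int p_r(z-y)\,\mathbb E[Q(y,w)\mid\beta=z-y]\,dF(z).$$
The integral of the right side over $y$ equals $\int\mathbb E\,Q(z-\beta,w)\,dF(z)$. The measure $dF$ is even, while $z\mapsto\mathbb E\operatorname{sgn}(z-\beta)$ is odd. So this integral is
$$r[F]\,\big(\mu^0\cdot\nabla\phi+\tfrac12\operatorname{tr}H-\varsigma_1\big).$$

Altogether, $M(F,r)\to r[F]\,\Xi$ with a number $\Xi$ that depends on neither $F$ nor $r$. We have $[\chi]=1$ and $[\operatorname{sgn}]=2$. By (11) and dominated convergence,
$$M(\chi,1)-\int_0^1M(\operatorname{sgn},r)\,dr\to\Big(1-\int_0^12r\,dr\Big)\Xi=0.$$
Adding the limits from Steps 1 and 2 gives $c_f$. ∎

**Remark 3.4.** Theorem 3.3 justifies Richardson extrapolation: twice the expectation with step $h/2$, minus the expectation with step $h$, has bias $o(h)$.

Since $\sigma$ may be degenerate, one can append coordinates without noise. In this way the results cover time-dependent coefficients and moving hypersurfaces. They also cover functionals $\int_0^Tg(X_t)\,dt$ with $g$ piecewise $C_b^\infty$ and discontinuous across $\Theta$.

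**Remark 3.5.** We require more smoothness than [12], which also allows unbounded coefficients. The elliptic results [1, 2, 8] allow rougher drifts or test functions. We make no claim for intersecting hypersurfaces or for merely measurable $f$.

## 4 Examples

In the following examples the coordinate of interest is bounded on $[0,T]$. It may therefore be used as a test function.

**Example 4.1 (the order is exactly one).** Consider (2) with $x_0=(x,0)$, $x>0$, and $f$ the second coordinate. Then $\psi=1$, $\mathcal R=0$ and $\lambda=0$. Hence
$$c_f=\tfrac12\big(1-\mathbb E\operatorname{sgn}(x+W_T)\big)=\mathbb P(W_T<-x)>0.$$
This error is caused by the discontinuity alone, since the scheme is exact for constant coefficients.

**Example 4.2 (the law of the increments matters).** Start (2) at the origin, so that $\mathbb EX_T^2=0$. Replace the Brownian increments by $\pm\sqrt h$, and let $(S_k)$ be the resulting simple random walk. The approximation of $X^2_T$ then has mean $h\sum_{k<n}\mathbb P(S_k=0)$, which is of exact order $\sqrt h$.

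**Example 4.3 (non-parallelity cannot be omitted).** Let $g\in C_b^\infty(\mathbb R)$ be nondecreasing, negative on $(-\infty,1)$ and zero on $[1,\infty)$. Consider
$$dX^1=g(X^3)\,dt,\qquad dX^2=\operatorname{sgn}(X^1)\,dt,\qquad dX^3=dt,$$
with $x_0=(-\int_0^1g,0,0)$ and $T=2$. Then $X^1\ge0$, so $X_T^2=2$.

The left Riemann sums of $g$ lie strictly below its integral. Hence $\hat X^1_{t_k}<0$ for $t_k\ge1$, and $\hat X_T^2\le2h$. The scheme does not converge.

**Example 4.4 (dividends under partial information).** The motivating system in [11] is
$$dX^1=\big(X^2-\kappa_01_{\{X^1\ge b(X^2)\}}\big)dt+\sigma_0\,dW,\qquad dX^2=\sigma_0^{-1}(\theta_2-X^2)(X^2-\theta_1)\,dW,$$
with $X^2\in[\theta_1,\theta_2]$. Suppose that $b$ is smooth and that $b'(v)(\theta_2-v)(v-\theta_1)\ne\sigma_0^2$ on this interval. After the coefficients and $b$ are suitably cut off outside the interval, Assumption 2.1 holds with $\phi=\tanh(x_1-b(x_2))$. By Remark 3.4, the Euler scheme approximates the expected discounted payments
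$$\mathbb E\int_0^Te^{-\rho t}\kappa_01_{\{X^1_t\ge b(X^2_t)\}}\,dt$$
with bias $O(h)$.

## Appendix A: Proof of Proposition 2.7

Choose a smooth function $S$ with $S=-1$ on $(-\infty,-1]$ and $S=1$ on $[0,\infty)$. For $\varepsilon<\delta/4$ put $s_\varepsilon=S(\phi/\varepsilon)$. Then $s_\varepsilon\to s$ boundedly and at every point.

Let $L$ be the generator with drift $\mu^0+s_\varepsilon\nu$, and let $u_\varepsilon(t,x)$ be the expectation of $f$ at time $t$ for the corresponding SDE. The coefficients now belong to $C_b^\infty$. By the classical theory [3], $u_\varepsilon\in C_b^\infty([0,T]\times\mathbb R^d)$ and $\partial_tu_\varepsilon=Lu_\varepsilon$. Moreover, $\|\partial_tu_\varepsilon\|_\infty\le\|Lf\|_\infty$. All constants below are independent of $\varepsilon$.

*Step 1: tangential vector fields.* Let $V_k=\sum_i\sigma_{ik}\partial_i$. Then
$$L=\tfrac12\sum_kV_k^2+B_0+s_\varepsilon B_1$$
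with $C_b^\infty$ vector fields $B_0,B_1$. Take a smooth cutoff $\eta$ that equals $1$ on $[-\delta/4,\delta/4]$ and vanishes outside $[-\delta/2,\delta/2]$. Define
$$N=\eta(\phi)\,\varsigma^{-2}\sum_k(V_k\phi)V_k,\qquad Z_i=\partial_i-(\partial_i\phi)N.$$
Then $Z_i\phi=(1-\eta(\phi))\partial_i\phi$, so that
$$Z_is_\varepsilon=0,\qquad \partial_i=Z_i+(\partial_i\phi)N.\tag{15}$$
Thus every derivative is a combination of the $Z_i$, which do not see the jump, and the $V_k$, which carry noise.

Write $Z^\alpha$ for a product of $|\alpha|$ of the fields $Z_i$. Let $\mathcal D_j$ be the space of operators $\sum_{|\alpha|\le j}Y_\alpha Z^\alpha$, where the $Y_\alpha$ have order at most one and $C_b^\infty$ coefficients. Put $\mathcal D_j=\{0\}$ for $j<0$. For any such operator $Y$, induction and (15) give
$$Z_i\mathcal D_j\subset\mathcal D_{j+1},\qquad[Z^\alpha,Y]\in\mathcal D_{|\alpha|-1},\qquad Y\mathcal D_j\subset\sum_kV_k\mathcal D_j+\mathcal D_{j+1}.$$
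Now use the two identities
$$[Z^\alpha,V_k^2]=V_k[Z^\alpha,V_k]+[Z^\alpha,V_k]V_k,$$
$$YZ^{\alpha'}V_k=V_kYZ^{\alpha'}+[Y,V_k]Z^{\alpha'}+Y[Z^{\alpha'},V_k].$$
They show that, for $|\alpha|\le j$,
$$[Z^\alpha,L]\in\sum_kV_k\mathcal D_{j-1}+\mathcal D_{j-1}+s_\varepsilon\mathcal D_{j-1}.\tag{16}$$

By (15), $\partial_i\partial_l-\partial_i\phi\,\partial_l\phi\,N^2\in\mathcal D_1$. Hence $L-\frac12\varsigma^2N^2\in\mathcal D_1+s_\varepsilon\mathcal D_1$. Since $\varsigma\ge1/2$ on $\{|\phi|\le\delta\}$, which contains the support of $N$, there are $c_{il}\in C_b^\infty$ with
$$\partial_i\partial_l-c_{il}L\in\mathcal D_1+s_\varepsilon\mathcal D_1.\tag{17}$$

*Step 2: energy estimates.* Fix $z\in\mathbb R^d$ and take all $L^2$ and Sobolev norms with the weight $\exp(-\sqrt{1+\|x-z\|^2})$. The adjoint of a $C_b^\infty$ vector field $Y$ is then $-Y$ plus a bounded function, uniformly in $z$. Put
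$$\|v\|_{i,j}^2=\sum_{|\alpha|\le j}\|Z^\alpha v\|_{H^i}^2,\qquad D_j(v)=\sum_{|\alpha|\le j}\sum_k\|V_kZ^\alpha v\|_{L^2}^2,\qquad D_{-1}=0.$$
Let $\langle\cdot,\cdot\rangle_j$ be the inner product belonging to $\|\cdot\|_{0,j}$. By (15),
$$\|v\|_{1,j}^2\le C\big(\|v\|_{0,j+1}^2+D_j(v)\big).\tag{18}$$

We claim that, for $v\in C_b^\infty$,
$$\langle Lv,v\rangle_j\le-\tfrac14D_j(v)+C\big(\|v\|_{0,j}^2+D_{j-1}(v)\big).\tag{19}$$
To see this, pair $Z^\alpha Lv=LZ^\alpha v+[Z^\alpha,L]v$ with $Z^\alpha v$ and treat the terms as follows.

- One integration by parts in the terms $V_k^2$ gives $-\frac12D_j(v)$, plus $O(D_j(v)^{1/2}\|v\|_{0,j})$.
- Split $B_0+s_\varepsilon B_1$ by (15). Its $N$-part gives $O(D_j(v)^{1/2}\|v\|_{0,j})$. Its $Z$-part gives $O(\|v\|_{0,j}^2)$ after an integration by parts, because $Z_is_\varepsilon=0$.
- By (16), the commutator gives $O\big((D_j(v)^{1/2}+\|v\|_{0,j})\|v\|_{1,j-1}\big)$. It is absent for $j=0$.

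Young's inequality and (18) now yield (19).

Let $v\in C_b^\infty([0,T]\times\mathbb R^d)$ solve $\partial_tv=Lv$. By (19), Gronwall's lemma and induction on $j$,
$$\sup_{t'\in[t,T]}\|v(t')\|_{0,j}^2+\int_t^TD_j(v)\,dt'\le C\|v(t)\|_{0,j}^2.\tag{20}$$
The same estimate holds for $\dot v=\partial_tv$. By (16) and one integration by parts,
$$\|\dot v\|_{0,j}^2=\langle Lv,\dot v\rangle_j\le C\|v\|_{1,j}\big(\|\dot v\|_{0,j}+D_j(\dot v)^{1/2}\big).$$
Integrate over $[t/2,t]$ and use (18) and (20). This gives
$$t\|\dot v(t)\|_{0,j}^2\le C\|v(0)\|_{0,j+1}\|\dot v(t/2)\|_{0,j}.$$
Multiplying by $t$ and taking the supremum over $t$, which is finite, we find
$$\|\dot v(t)\|_{0,j}\le Ct^{-1}\|v(0)\|_{0,j+1}.\tag{21}$$

*Step 3: pointwise bounds.* For any $v\in C_b^\infty(\mathbb R^d)$, induction on $j$ in (19), together with (18), gives the first of the following estimates. Induction on $j$ using (17) gives the second.
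$$\|v\|_{1,j}^2\le C\big(\|Lv\|_{0,j}\|v\|_{0,j}+\|v\|_{0,j+1}^2\big),\qquad \|v\|_{2,j}\le C\big(\|Lv\|_{0,j}+\|v\|_{1,j+1}\big).\tag{22}$$
We also have
$$|v(z)|^2\le C\|v\|_{0,d}\|v\|_{1,d}.\tag{23}$$
If $|\phi(z)|>3\delta/4$, then $Z_i=\partial_i$ on a ball of fixed radius around $z$, and (23) follows from Sobolev's inequality. Otherwise, take $\phi$ and $d-1$ of the variables $x_i$ as coordinates on such a ball. The last $d-1$ coordinate fields annihilate $\phi$, so by (15) they are combinations of the $Z_i$. Sobolev's inequality in these variables, combined with $\sup|g|^2\le C\|g\|_{L^2}\|g\|_{H^1}$ in the variable $\phi$, gives (23).

By (15), the norms $\|f\|_{0,j}$ and $\|Lf\|_{0,j}$ are bounded uniformly in $\varepsilon$ and $z$. Apply (20)–(22) to $u_\varepsilon$ and to $\partial_tu_\varepsilon$. For $i\le2$ and every $j$ we obtain
$$\|u_\varepsilon(t)\|_{i,j}\le C,\qquad\|\partial_tu_\varepsilon(t)\|_{i,j}\le Ct^{-i/2}.$$
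By (23), for every $D\in\mathcal D_j$,
$$\|Du_\varepsilon(t)\|_\infty\le C,\qquad\|D\partial_tu_\varepsilon(t)\|_\infty\le Ct^{-3/4}.\tag{24}$$
Together with (17) and the bound on $\|\partial_tu_\varepsilon\|_\infty$, this shows that $\|\nabla^2u_\varepsilon\|_\infty\le C$.

On $\Omega_\varepsilon=\{\phi>0\}\cup\{\phi<-\varepsilon\}$ the function $s_\varepsilon$ is locally constant. There, repeated use of (17) expresses every derivative of $u_\varepsilon$ as a sum of terms $D\partial_t^iu_\varepsilon$, with $D$ in some $\mathcal D_j$. For spatial derivatives of order three only $i\le1$ occurs. Thus (24) gives $\|\nabla^3u_\varepsilon\|\le Ct^{-3/4}$ on $\Omega_\varepsilon$.

Iterating (21) shows that every $\|\partial_t^iu_\varepsilon(t)\|_{0,j}$ is bounded for $t\ge t_0>0$. By (22) and (23), all derivatives of $u_\varepsilon$ are then bounded on $[t_0,T]\times\Omega_\varepsilon$, uniformly in $\varepsilon$.

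*Step 4: passage to the limit.* Itô's formula gives
$$\mathbb Ef(X_t^x)-u_\varepsilon(t,x)=\mathbb E\int_0^t\big((s-s_\varepsilon)\,\nu\cdot\nabla u_\varepsilon\big)(t-t',X^x_{t'})\,dt'\to0.$$
Hence $u_\varepsilon(T-t,x)\to U(t,x)$. By Step 3 and the Arzelà–Ascoli theorem, $\nabla u_\varepsilon$ converges everywhere, and so does $\partial_tu_\varepsilon$ at positive times, locally uniformly. At positive times all derivatives converge on $\{\phi<0\}$ and, as one-sided derivatives, on $\{\phi\ge0\}$. This proves items 1 and 2.

For item 3, apply Itô's formula to $u_\varepsilon(T-t,\hat X_t)$ with $h$ fixed. Then let $\varepsilon\to0$ and use dominated convergence. ∎
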